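\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\vv}{\mathfrak v}
\newcommand{\LL}{\mathcal L}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\par\bigskip\centerline{\bf #1}\nopagebreak\bigskip\noindent\ignorespaces}

\begin{document}

\title{The multiplication groups of simple analytic loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a connected simple analytic loop of dimension at least $2$, compact or not. Suppose that the multiplication group $Mult(L)$ is not a Lie group and that $L$ is not a complex analytic loop. We prove that $Mult(L)$ is dense in the identity component of the diffeomorphism group of $L$, or else it preserves a volume form or a symplectic form up to constant factors and its closure contains all exact diffeomorphisms of this form. The three types occur in every admissible dimension. The proof rests on a Stone--Weierstrass theorem for Lie algebras of analytic vector fields on an arbitrary manifold.
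\end{abstract}

\head{Introduction}
Which groups are generated by the left and right translations of a loop? The group $Mult(L)$ in question goes back to Albert and Bruck (cf. \cite{albert}, \cite{bruck}), and the problem was put in purely group theoretical terms in \cite{kepka}. For connected topological loops it has been studied under the hypothesis that $Mult(L)$ is a Lie group (cf. \cite{loops}, \cite{figula}, \cite{figula3}, \cite{alab}). This hypothesis is rarely satisfied. Figula \cite{figula} proved that for a proper loop of dimension $2$ it forces $Mult(L)$ to be an elementary filiform nilpotent group. It fails, for instance, for the hyperbolic plane loop, although the left translations of this loop generate only $PSL_2(\R)$. As a rule $Mult(L)$ has infinite dimension. Here we determine which groups of infinite dimension arise from simple analytic loops, up to closure and apart from the holomorphic case.

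Spaces of smooth maps and vector fields carry the topology of uniform convergence of all derivatives on compact sets. The identity component of a group of diffeomorphisms consists of the end points of the smooth isotopies in this group which start at the identity.

Let $\Lambda$ be a flat real line bundle on a connected $n$-manifold $M$. A \emph{twisted volume form} is a nowhere vanishing $\Lambda$-valued $n$-form, and a \emph{twisted symplectic form} is a closed non-degenerate $\Lambda$-valued $2$-form. Such a form $\sigma$ amounts to a system of local forms which agree up to constant factors; on a simply connected manifold it is an ordinary form. A vector field $X$ is \emph{exact} if $i_X\sigma$ is an exact $\Lambda$-valued form. We write $Ex(M,\sigma)$ for the group of end points of the isotopies generated by exact fields. For an ordinary symplectic form this is the Hamiltonian group.

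\begin{thm} \label{main}
Let $L$ be a connected simple analytic loop of dimension $n\ge 2$. Then one of the following holds.
\begin{itemize}
\item[(a)] $Mult(L)$ is a connected Lie group acting on $L$.
\item[(b)] $L$ has a complex structure for which the multiplication is holomorphic.
\item[(c)] $Mult(L)$ is dense in the identity component of the group of all diffeomorphisms of $L$.
\item[(d)] $Mult(L)$ preserves an analytic twisted volume form $\sigma$ up to constant factors, and its closure contains $Ex(L,\sigma)$.
\item[(e)] $n\ge 4$, the group $Mult(L)$ preserves an analytic twisted symplectic form $\sigma$ up to constant factors, and its closure contains $Ex(L,\sigma)$.
\end{itemize}
In the cases (c), (d), (e) the group $Mult(L)$ is $m$-transitive for every $m$.
\end{thm}

Cartan's classification of the primitive infinite Lie algebras describes the possible Taylor series at one point. The main work is to pass from there to approximation on compact sets of arbitrary size. This is done by the next theorem, which does for Lie algebras of vector fields what Nachbin's theorem \cite{nachbin} does for algebras of smooth functions. The manifold need not be compact, and the fields need not be complete.

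\begin{thm} \label{dense}
Let $\g$ be a Lie algebra of analytic vector fields on a connected analytic manifold $M$ of dimension $n\ge 2$. Suppose that the evaluation map $\g\to T_xM\oplus T_yM$ is surjective for all $x\ne y$.

(i) If every finite jet of a vector field is the jet of an element of $\g$, then $\g$ is dense in the space of all smooth vector fields on $M$.

(ii) Let $\sigma$ be an analytic twisted volume form or symplectic form. Suppose that $\LL_X\sigma=0$ for all $X\in\g$, and that every finite jet of a local field with this property is the jet of an element of $\g$. Then the closure of $\g$ contains all exact fields.
\end{thm}

\begin{thm} \label{examples}
For every $n\ge 2$ there are compact simple analytic loops of dimension $n$ of type (c) and of type (d). For every even $n\ge 4$ there is one of type (e).
\end{thm}

In dimension $2$, Theorem \ref{main} and \cite{figula} together give a complete list for the simple analytic loops on the plane.

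\begin{Cor} \label{plane}
For $n=2$ the cases (a) and (b) do not occur. If $L$ is a simple analytic loop on $\R^2$, then $Mult(L)$ is dense in the identity component of one of three groups: all diffeomorphisms, those preserving an analytic area form, or those preserving such a form up to a constant factor. The hyperbolic plane loop, given on the unit disc by $x\ast y=(x+y)/(1+\bar xy)$, is of the first kind.
\end{Cor}

Closed transitive transformation groups have been studied on the circle in \cite{giblin} and on the $2$-sphere in \cite{kwakkel}. The density theorems for vector fields closest to Theorem \ref{dense} concern particular manifolds and explicit generators (cf. \cite{andersen}, \cite{kazandjian}, \cite{jiang}). The general controllability theorems of \cite{caponigro} and \cite{sarychev} assume a module structure over the smooth functions, or assume the density itself.

Our proof of Theorem \ref{dense} has three steps. Brackets of length $O(k)$ supply about $k^n$ independent fields, which behave like polynomials of degree $O(k)$. A bound for the Christoffel function of a ball shows that so many fields cannot all concentrate at the boundary of a region; this step replaces compactness. Averaging along flows then produces fields concentrated at one point, and their brackets tend to a point mass. The bracket identity (\ref{ident}) used at the end is in the spirit of the differentiators of \cite{billig}. The examples of Theorem \ref{examples} are modelled on the twistor lines of \cite{penrose}.

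We do not classify the loops in the cases (a) and (b). Analyticity is essential for Lemma \ref{count}, and we make no claim about loops which are only smooth or continuous.

\head{Preliminaries}
A loop $L$ with identity $e$ is \emph{analytic} if it is a second countable real analytic manifold and the multiplication and both divisions are analytic. The group $G=Mult(L)$ is generated by the translations $\lambda_x(y)=xy$ and $\rho_x(y)=yx$. The inner mapping group $Inn(L)$ is the stabilizer of $e$ in $G$. We use the following facts from \cite{albert} and \cite{bruck}. The group $Inn(L)$ is generated by the maps
$$\lambda_{xy}^{-1}\lambda_x\lambda_y,\qquad \rho_{xy}^{-1}\rho_y\rho_x,\qquad \rho_x^{-1}\lambda_x .$$
Its fixed points form the centre $Z(L)$. The normal subloops are the subloops invariant under $Inn(L)$, and they are also the blocks of $G$ containing $e$. Thus $L$ is \emph{simple}, that is, has no normal subloops other than $\{e\}$ and $L$, if and only if $G$ is primitive.

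Let $L$ be connected and analytic. By a \emph{path} in $G$ we mean a finite product $g_t$ of families $\lambda_{\gamma(t)}^{\pm1}$ and $\rho_{\gamma(t)}^{\pm1}$, where each $\gamma$ is a smooth curve in $L$. The velocities $\dot g_t\circ g_t^{-1}$ of all paths form a $G$-invariant vector space $\vv$ of analytic vector fields. In connection with a loop, $\g$ denotes the Lie algebra generated by $\vv$. We write $\g_x$ for the subalgebra of fields vanishing at $x$, and $\h\subset\mathfrak{gl}(T_eL)$ for the algebra of linear parts of $\g_e$.

Every element of $G$ is joined to the identity by a path. By the list of generators, every element of $Inn(L)$ is joined to the identity by a path inside $Inn(L)$. Hence a geometric object at $e$, depending on finitely many derivatives, is fixed by $Inn(L)$ as soon as it is fixed by $\g_e$. A $G$-invariant field of such objects is $\g$-invariant.

\begin{Lemma} \label{flows}
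(i) If an isotopy $\varphi_t$ of $L$ with $\varphi_0=id$ is generated by fields in the closure $\bar\g$, then $\varphi_1$ lies in the closure of $G$. Moreover, $\bar\g=\bar\vv$.

(ii) If $\dim\g<\infty$, then $G$ is a connected Lie group with Lie algebra $\g$.
\end{Lemma}
\begin{proof}
(i) Let $X\in\vv$ be the initial velocity of a path with $g_0=id$. For $Y\in\vv$ the bracket $[X,Y]$ is the limit of $(g_t^*Y-Y)/t\in\vv$. So $\bar\vv$ is a Lie algebra and equals $\bar\g$. By the convergence of Euler's method, $(g_{t/m})^m$ tends to $\exp tX$, with all derivatives, on every compact set on which the flow exists up to time $t$. On a given compact set $\varphi_1$ is approximated by finite products of flows of elements of $\vv$, and hence by elements of $G$.

(ii) Now $\g=\vv$. Choose paths $g^1,\dots,g^l$ starting at $id$ whose initial velocities form a basis of $\g$. The logarithmic derivative of $t\mapsto g^1_{t_1}\cdots g^l_{t_l}$ is a $\g$-valued $1$-form on $\R^l$ which is invertible near $0$. So for each $X\in\g$ an ordinary differential equation in $\R^l$ gives a path in $G$ with constant velocity $X$. Hence all fields in $\g$ are complete and their flows lie in $G$. By \cite{palais} these flows generate a connected Lie group with Lie algebra $\g$. This group contains every path starting at $id$, so it is $G$.
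\end{proof}

The following is the irreducible case of Cartan's classification \cite{cartan}, \cite{singer}, in the real form proved in \cite{shnider} and \cite{morimoto}.

\begin{Lemma} \label{cartan}
Let $\mathfrak L$ be a closed transitive Lie algebra of formal vector fields on $\R^n$, $n\ge2$. Suppose that $\dim\mathfrak L=\infty$ and that the linear isotropy algebra is irreducible. Then, after a formal change of coordinates, one of the following holds:
\begin{itemize}
\item $\mathfrak L$ preserves the standard complex structure of $\R^n=\mathbb C^{n/2}$;
\item $\mathfrak L$ consists of all formal fields;
\item $\mathfrak L=\{X;\ \LL_X\sigma_0=0\}$ or $\mathfrak L=\{X;\ \LL_X\sigma_0\in\R\sigma_0\}$, where $\sigma_0$ is the standard volume form or the standard symplectic form.
\end{itemize}
\end{Lemma}

\begin{Lemma} \label{poly}
Let $B$ be the unit ball of $\R^n$ and let $P$ be a real polynomial of degree at most $m$, where $m\ge1$. With a constant $C$ depending only on $n$:

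(i) $P(x)^2\le Cm^n(1-|x|)^{-1/2}\int_BP^2$ for $x\in B$;

(ii) $\sup_B|\nabla P|\le Cm^2\sup_B|P|$, and all coefficients of $P$ have absolute value at most $C^m\|P\|_{L^2(B)}$.
\end{Lemma}
\begin{proof}
Both statements are classical, and the first inequality in (ii) is Markov's. We recall a proof of (i). Put $Q=P^2x_{n+1}$ on the sphere $S^n$. The polynomials of degree at most $2m+1$ on $S^n$ form a rotation invariant space of dimension $O(m^n)$, so its reproducing kernel is $O(m^n)$ on the diagonal. Therefore
$$\sup|Q|^2\le Cm^n\int_{S^n}Q^2\le Cm^n\sup|Q|\int_{S^n}|Q| .$$
Since $\int_{S^n}|Q|=2\int_BP^2$, the assertion follows.
\end{proof}

\head{Proofs}
In the next three lemmas $L$ is a connected simple analytic loop of dimension $n\ge2$.

\begin{Lemma} \label{irred}
The algebra $\g$ is transitive, and $\h$ acts irreducibly on $T_eL$.
\end{Lemma}
\begin{proof}
For $v\in T_eL$ let $l_v$ be the initial velocity of $\lambda_{\gamma(t)}$, where $\gamma(0)=e$ and $\dot\gamma(0)=v$. From $\lambda_{\gamma(t)}(x)=\rho_x(\gamma(t))$ we get $l_v(x)=d\rho_x(v)$. So $\g$ is transitive.

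An $\h$-invariant subspace $U$ is invariant under $Inn(L)$, and so it extends to the $G$-invariant distribution $x\mapsto d\rho_x(U)$. The fields $l_v$, $v\in U$, span this distribution. Being elements of $\g$, they also preserve it. Hence the distribution is involutive. Its leaves are blocks of $G$, so $U=0$ or $U=T_eL$.
\end{proof}

In particular no contact structure is invariant under $G$. If $\dim\g=\infty$, then by analyticity the Taylor series of $\g$ at $e$ form an algebra of infinite dimension. Lemma \ref{cartan} applies to its closure $\mathfrak L$.

\begin{Lemma} \label{structure}
If $\mathfrak L$ preserves a formal complex structure, then (b) holds. If $\mathfrak L$ is defined by a form $\sigma_0$, then $G$ preserves up to constant factors an analytic twisted form $\sigma$ of the same kind, whose Taylor series at $e$ is a multiple of $\sigma_0$.
\end{Lemma}
\begin{proof}
Consider the value at $e$ of the formal complex structure, respectively the line spanned by the $1$-jet of $\sigma_0$ at $e$. It is fixed by $\g_e$, hence by $Inn(L)$. Transporting it with the maps $\lambda_x$ we obtain an analytic $G$-invariant almost complex structure, respectively an analytic $G$-invariant field of lines of $1$-jets of forms. Its Taylor series at $e$ is $\mathfrak L$-invariant. As $\mathfrak L$ is transitive, this series is determined by its constant term, so it is that of the formal structure we began with.

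The integrability condition says that the Nijenhuis tensor vanishes, respectively that the field of lines is locally spanned by the $1$-jet of a closed form. It is a system of analytic differential equations which holds formally at $e$. Hence it holds everywhere. In the first case all translations are holomorphic, so the multiplication is holomorphic. In the second case the local closed forms are unique up to constant factors and define $\sigma$.
\end{proof}

In the presence of $\sigma$ we have $\LL_X\sigma=c(X)\sigma$ for $X\in\g$, with a constant $c(X)$. If $\mathfrak L$ consists of all formal fields we put $c=0$. Let $\g_x^m$ be the space of those fields in $\g$ whose Taylor series at $x$ has no terms of degree less than $m$.

\begin{Lemma} \label{twopoints}
Suppose that $\mathfrak L$ consists of all formal fields or is defined by a form $\sigma_0$. Then for $x\ne y$ and every $m$ the values of $\g^m_x$ at $y$ fill $T_yL$.
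\end{Lemma}
\begin{proof}
The spaces $\g_x^m+\g_y$ decrease and have codimension at most $n$ in $\g$. So for large $m$ they all equal one space $\mathfrak j$. Since $[\g,\g_x^{m+1}]\subset\g_x^m$, we have $[\g_y,\mathfrak j]\subset\mathfrak j$. By Lemma \ref{irred}, either $\mathfrak j=\g$, which is the assertion, or $\g_x^m\subset\g_y$ for some $m$. Assume the latter.

Suppose that some $X\in\g_y$ has $X(x)\ne0$, and choose coordinates at $x$ with $X=\partial_1$. Let $Y\in\g$ with $c(Y)=0$. There is a formal field $U$ at $x$, without terms of degree less than $m$, such that $(\ad X)^{m+1}U=Y$ and, if $\sigma$ is present, $\LL_U\sigma=0$. To find it, integrate $Y$ repeatedly with respect to $x_1$. If $\sigma$ is present, integrate a primitive of $i_Y\sigma$ instead; on primitives $\ad X$ acts as $\partial_1-c(X)$. Replacing $U$ by an element of $\g$ with the same jet of high order, we obtain
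$$Y\in(\ad X)^{m+1}\g_x^m+\g_x^m\subset\g_y .$$
So $\g_y$ has codimension at most $1$ in $\g$, which contradicts $n\ge2$.

Hence $\g_y\subset\g_x$, and equality holds because the codimensions agree. The relation $\g_x=\g_y$ is a $G$-invariant equivalence relation on $L$. By primitivity it holds for all pairs of points. Then $\g_x=0$ and $\dim\g=n$, a contradiction.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{main}}
\begin{proof}
By Lemmas \ref{flows}, \ref{cartan} and \ref{structure} we may assume that we are in the situation of Lemma \ref{twopoints}. The algebra $\{X\in\g;\ c(X)=0\}$ contains every $\g^2_x$. So by Lemma \ref{twopoints} it takes arbitrary values at any two distinct points. It has the jets required in Theorem \ref{dense} at $e$, and by $G$-invariance at every point. By Theorem \ref{dense}, proved below, $\bar\g$ contains all fields, respectively all exact fields. Lemma \ref{flows} (i) now gives (c), (d) or (e).

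In these cases $\vv$, being dense in $\bar\g$, takes arbitrary values at any $m$ distinct points. So the orbits of $G$ on the connected manifold of $m$-tuples of distinct points are open, and there is only one orbit.
\end{proof}

\noindent
{\bf Proof of Corollary \ref{plane}}
\begin{proof}
The automorphism group of a Riemann surface is a Lie group, so for $n=2$ case (b) implies case (a). In case (a) the group $G$ has irreducible isotropy. By Lie's list of the transitive groups on surfaces (cf. \cite{mostow}) it preserves a conformal or a flat projective structure. So does its closure in the homeomorphism group, which is therefore a Lie group. By Theorem 1 of \cite{figula}, either $L$ is a $2$-dimensional Lie group or $G$ is nilpotent. In neither case is $L$ simple.

On $\R^2$ every field preserving $\sigma$ is exact. So in case (d) the algebra $\bar\g$ consists of all fields with $\LL_X\sigma=0$, or of all fields with $\LL_X\sigma\in\R\sigma$, and Lemma \ref{flows} (i) applies.

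The left translations of the hyperbolic plane loop generate $PSU(1,1)$, which is primitive on the disc. So this loop is simple. Since $PSU(1,1)$ is perfect and transitive, a form $\sigma$ as in (d) would be a constant multiple of the hyperbolic area form. But the initial velocity of $\rho_{tw}$ is $(1-|x|^2)w$, and its hyperbolic divergence $2\langle x,w\rangle$ is not constant. Hence (c) holds.
\end{proof}

From now on, until Theorem \ref{dense} is proved, $\g$ is as in that theorem. We distinguish three cases: (W) is part (i), (S) is part (ii) for a volume form with $n\ge3$, and (H) is part (ii) for a symplectic form with $n\ge2$. We fix a Riemannian metric on $M$.

An analytic chart $(q,p,z_1,\dots,z_{n-2})$ is \emph{adapted} if $\sigma$ has the standard shape in it and, in case (H), $q,p$ is a conjugate pair. In case (W) every analytic chart is adapted. In the cases (W) and (S) put
$$V_f=f_p\partial_q-f_q\partial_p .$$
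In case (H) let $V_f$ be the Hamiltonian field of $f$, which has one such summand for each conjugate pair. With $\{f,h\}=V_fh$ we always have $[V_f,V_h]=V_{\{f,h\}}$, and each jet of $V_f$ is the jet of an element of $\g$.

A \emph{test form} is a smooth compactly supported $1$-form $a$ with values in the density bundle. It \emph{annihilates} $\g$ if $\int a(Y)=0$ for all $Y\in\g$. For an open set $\Omega$ let $\bar\g_\Omega$ be the closure of $\g$ in the space of smooth fields on $\Omega$. It is a Lie algebra.

\begin{Lemma} \label{invariance}
Let $X\in\g$.

(i) If the flow of $X$ exists on $\Omega$ up to time $1$, then $(\exp X)^*Y\in\bar\g_\Omega$ for all $Y\in\g$. If a test form supported in $\Omega$ annihilates $\g$, so does its image under $\exp X$.

(ii) A field lies in the closure of $\g$ if it is annihilated by all test forms which annihilate $\g$.
\end{Lemma}
\begin{proof}
Let $T$ be a current with compact support in $\Omega$ which annihilates $\g$. The function $s\mapsto\langle T,(\exp sX)^*Y\rangle$ is analytic. Its derivatives $\langle T,(\ad X)^jY\rangle$ at $0$ vanish, so it is zero. This and the Hahn--Banach theorem give (i).

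Now choose $X_1,\dots,X_N\in\g$ which span the tangent spaces along the support of $T$. Average the images of $T$ under $\exp\sum t_iX_i$ against a smooth probability density concentrated near $t=0$. Since $t\mapsto(\exp\sum t_iX_i)(x)$ is a submersion, the averages are test forms. They annihilate $\g$ and converge weakly to $T$. So (ii) also follows from the Hahn--Banach theorem.
\end{proof}

\begin{Lemma} \label{separate}
For every compact set $K$ there are $X_1,\dots,X_N\in\g$ and $C>0$ with the following property, where $X^w=\sum w_iX_i$. If $x\neq x'$ lie in $K$ and $v\in T_xM$, then there is $w\in\R^N$ with
$$X^w(x)=v,\qquad X^w(x')=0,\qquad |w|\le C|v|/\dist(x,x').$$
\end{Lemma}
\begin{proof}
Choose finitely many fields whose $1$-jets span those of $\g$ at every point of $K$. The algebras $\mathfrak{gl}_n$, $\mathfrak{sl}_n$ and $\mathfrak{sp}_n$ map a non-zero vector to all vectors. So in a chart the map $w\mapsto(X^w(x),DX^w(x)u)$ is surjective for each unit vector $u$. By compactness the map
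$$w\mapsto\Bigl(X^w(x),\frac{X^w(x')-X^w(x)}{|x'-x|}\Bigr)$$
has a uniformly bounded right inverse when $x'$ is close to $x$. The remaining pairs lie in a compact set off the diagonal, and by hypothesis finitely many further fields take care of them.
\end{proof}

The following proposition is the core of the proof. We write $O(k^{-\infty})$ for a quantity which is $O(k^{-m})$ for every $m$.

\begin{Prop} \label{packets}
Let $D$ be a non-empty open subset of a compact set $K_0\subset M$. There are a field $X\in\g$ whose time one map $g$ is defined near $K_0$, a relatively compact open set $\Omega\supset g(\bar D)$, a point $o\in g(D)$ and, for infinitely many integers $k$, points $x_k\to o$ and fields $Z_k\in\bar\g_\Omega$ such that:
\begin{itemize}
\item[(1)] for each $m$ the norm $\|Z_k\|_{C^m(\Omega)}$ is bounded by a power of $k$;
\item[(2)] outside the ball of radius $k^{-1/8}$ about $x_k$, the field $Z_k$ and each of its derivatives are $O(k^{-\infty})$;
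\item[(3)] $|Z_k(x_k)|\ge k^{-A}$ for some constant $A$.
\end{itemize}
\end{Prop}

We prepare the proof by two lemmas. Constants never depend on $k$. Let $K$ be a compact neighbourhood of $K_0$, take $X_1,\dots,X_N$ from Lemma \ref{separate}, and put $g_t=\exp X^t$ for small $t\in\R^N$.

Fix an adapted chart centred at a point of $D$. For each of the cubic monomials
$$f=q^3,\quad q^2p,\quad qp^2,\quad qpz_1,\ \dots,\ qpz_{n-2}$$
choose $A_f\in\g$ whose Taylor series at the centre begins with $V_f$. Cover $K$ by finitely many analytic coordinate balls, one of them centred at this point in the adapted chart. Choose them so small that all $A_f$ and $X_i$ extend holomorphically and boundedly to the concentric complex balls of triple radius. Let $\|Y\|_*$ be the supremum of the components of $Y$ on the complex balls of double radius.

\begin{Lemma} \label{count}
For large $k$ there is a subspace $F_k\subset\g$ with $\dim F_k\ge k^n/2$ on which $\|Y\|_*\le e^{Ck}\|Y\|_{L^2(D)}$.
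\end{Lemma}
\begin{proof}
Consider the $k^n$ indices $\alpha=(a,b,\gamma)$ with $2k<a\le3k$, $0\le b<k$ and $0\le\gamma_j<k$. Apply to $A_{q^3}$ first $(\ad A_{q^2p})^{a-3}$, then $(\ad A_{qp^2})^b$, and then the operators $(\ad A_{qpz_j})^{\gamma_j}$. This involves $l=a-3+b+|\gamma|\le(n+2)k$ brackets. Divide the result by $k^l$ and call it $Y_\alpha$. Apply Cauchy's estimate on $l$ nested balls between the triple and the double radius. Each bracket costs a factor $O(l)$, and hence $\|Y_\alpha\|_*\le e^{Ck}$.

We have
\begin{gather*}
\{q^2p,q^a\}=aq^{a+1},\qquad \{qp^2,q^ap^b\}=(2a-b)q^ap^{b+1},\\
\{qpz_j,q^ap^bz^\gamma\}=(a-b)q^ap^bz^\gamma z_j ,
\end{gather*}
where in case (H) a term of smaller degree in $z$ is to be added in the last formula. So the Taylor series of $Y_\alpha$ begins with $V_f$, where $f$ is homogeneous and equals $c_\alpha q^ap^bz^\gamma$ plus terms of smaller degree in $z$. Here
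$$c_\alpha\ge\tfrac12(a-1)!\,k^{3-a}\ge e^{-Ck}.$$

Let $\theta_\alpha(Y)$ be the Taylor coefficient of $q^{a-1}p^bz^\gamma\partial_p$ in $Y$. Order the indices by increasing total degree, and then by decreasing $|\gamma|$. The matrix $(\theta_\alpha(Y_{\alpha'}))$ is triangular, its diagonal entries have absolute value at least $e^{-Ck}$, and its norm is at most $e^{Ck}$. The product of its $k^n$ singular values is at least $e^{-Ck\cdot k^n}$. So at least half of them are at least $e^{-3Ck}$. We obtain a space $F_k$ of dimension at least $k^n/2$ on which
\begin{equation} \label{theta}
\|Y\|_*\le e^{C_1k}\max_\alpha|\theta_\alpha(Y)| .
\end{equation}

The $\theta_\alpha$ are Taylor coefficients of order at most $C_2k$. Let $P$ be the Taylor polynomial of $Y$ of degree $m\ge C_2k$. On a real ball of small radius $s$, contained in $D$, we have $|Y-P|\le(C_3s)^m\|Y\|_*$. After enlarging $C_3$ independently of $s$, Lemma \ref{poly} (ii) gives
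$$|\theta_\alpha(Y)|\le C_3^m\,s^{-C_2k-n/2}\bigl(\|Y\|_{L^2(D)}+(C_3s)^m\|Y\|_*\bigr).$$
Fix $s$ with $C_3^2s\le1/2$, and then take for $m$ a large fixed multiple of $k$. When this is inserted in (\ref{theta}), the last term contributes at most $\|Y\|_*/2$. The assertion follows.
\end{proof}

For $y\in K$ put $\Phi_y(t)=g_t(y)$. Choose $r_0>0$ so small that $\Phi_y(t)$ lies in the interior of $K$ for $y\in K_0$ and $|t|\le r_0$. We also require, for all $y\in \bar D$, that $\Phi_y$ maps the complex ball $|t|\le2r_0$ into one of the balls defining $\|\cdot\|_*$, and that on this ball $d\Phi_y$ is close to the surjective map $d\Phi_y(0)$. For $0<r\le r_0$ define
$$\Omega_r=\bigcup_{|t|<r}g_t(D),\qquad \delta(x)=\min\{|t|;\ x\in g_t(\bar D)\}\quad(x\in\Omega_{r_0}).$$
The map $t\mapsto g_t^{-1}(x)$ is a submersion, hence open. So a point of $g_t(\bar D)$ lies in $g_{t'}(D)$ for suitable $t'$ arbitrarily close to $t$. It follows that $\Omega_r=\{\delta<r\}$, and that $\Omega_r$ contains the closure of $\Omega_{r'}$ for $r'<r$.

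\begin{Lemma} \label{interior}
There are $0<r'<r<r_0$ and, for large $k$, subspaces $E_k\subset F_k$ with $\dim E_k\ge k^n/4$ on which
$$\|Y\|_{L^2(\Omega_r)}\le2\|Y\|_{L^2(\Omega_{r'})}.$$
Moreover, for each $m$ and each compact $Q\subset\Omega_r$ we have on $F_k$
\begin{equation} \label{markov}
\|Y\|_{C^m(Q)}\le C_{m,Q}\,k^{n/2+2m}\|Y\|_{L^2(\Omega_r)} .
\end{equation}
\end{Lemma}
\begin{proof}
By Fubini's theorem we can choose $r$ such that $(r-\delta)^{-1/2}$ is integrable on $\Omega_r$. Let $Y\in F_k$ with $\|Y\|_{L^2(\Omega_r)}=1$, so that $\|Y\|_*\le e^{Ck}$. We claim that
\begin{equation} \label{bergman}
|Y(x)|^2\le Ck^n(r-\delta(x))^{-1/2}\qquad(x\in\Omega_r).
\end{equation}
Write $x=\Phi_y(t_0)$ with $y\in\bar D$ and $|t_0|=\delta(x)$. The point $t_0$ minimizes $|t|$ on the fibre $\Phi_y^{-1}(x)$. Hence it lies in the $n$-dimensional subspace $\Pi$ orthogonal to $\ker d\Phi_y(t_0)$. The map $\Phi_y$ embeds the ball $\{t\in\Pi;\ |t|<r\}$ in $\Omega_r$, with distortion bounded independently of $x$. The components of $Y\circ\Phi_y$ are holomorphic and bounded by $e^{Ck}$ for $|t|\le2r$. So on this real ball they differ by at most $1$ from Taylor polynomials of degree $O(k)$. Now Lemma \ref{poly} (i) gives (\ref{bergman}).

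In particular $|Y|=O(k^{n/2})$ on compact subsets of $\Omega_r$. On a small coordinate ball in $\Omega_r$ the field $Y$ is exponentially close, with all derivatives, to a polynomial of degree $O(k)$. Markov's inequality therefore gives (\ref{markov}).

Let $(Y_i)$ be an orthonormal basis of $F_k$ in $L^2(\Omega_r)$. The sum $\sum_i|Y_i(x)|^2$ is at most $n$ times the square of the norm of the evaluation at $x$, so it also satisfies (\ref{bergman}). Hence the trace of the quadratic form $\int_{\Omega_r\setminus\Omega_{r'}}|Y|^2$ on $F_k$ is at most
$$Ck^n\int_{\Omega_r\setminus\Omega_{r'}}(r-\delta)^{-1/2}.$$
For $r'$ close to $r$, independently of $k$, this is at most $k^n/8$. Then at most $k^n/4$ eigenvalues of the form exceed $1/2$. Let $E_k$ be spanned by the remaining eigenvectors.
\end{proof}

\noindent
{\bf Proof of Proposition \ref{packets}}
\begin{proof}
Choose $r'<r''<r'''<r$ and put $\Omega=\Omega_{r''}$. Fix an integer $j$ with $n/2+7(j+N)/8<j$.

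\emph{A field with a large derivative.} Take a net of mesh $R/k$ in $\Omega_{r'}$ with $O((k/R)^n)$ points. If the constant $R$ is large, the vanishing of the $(j-1)$-jets at all these points amounts to fewer than $k^n/4$ linear conditions. So they are satisfied by some $Y\in E_k$ with $\|Y\|_{L^2(\Omega_r)}=1$. As $\|Y\|_{L^2(\Omega_{r'})}\ge1/2$, Taylor's formula gives a point $x_k$, at distance $O(1/k)$ from $\Omega_{r'}$, where the $j$-jet of $Y$ has size at least $ck^j$ with $c>0$.

Passing to a subsequence, let $x_k\to o$. Then $o$ lies in the closure of $\Omega_{r'}$. So $o\in g_t(D)$ for some $t$ with $|t|<r''$, and for this $t$ we have $g_t(\bar D)\subset\Omega$. This determines $g$.

\emph{Choice of a frequency.} Let $\psi$ be a smooth function supported in the unit ball of $\R^N$ and equal to $1$ near $0$. For $x\in\Omega_{r'''}$ and $\mu\in\R^N$ put
$$f_x(t)=\psi(k^{1/2}t)\,Dg_t(x)^{-1}Y(g_t(x)),\qquad Y_\mu(x)=\int e^{-i\mu\cdot t}f_x(t)\,dt .$$
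By Lemma \ref{invariance} the real and imaginary parts of $Y_\mu$ lie in $\bar\g_\Omega$. By (\ref{markov}), for every $m$,
\begin{equation} \label{bounds}
\|Y_\mu\|_{C^m}\le C_mk^{n/2+2m},\qquad |Y_\mu(x)|\le C_mk^{n/2+2m}|\mu|^{-m}.
\end{equation}
Since $\Phi_{x_k}$ is a submersion at $0$, some derivative
$$\partial^\beta f_{x_k}(0)=(2\pi)^{-N}\int(i\mu)^\beta Y_\mu(x_k)\,d\mu,\qquad|\beta|\le j,$$
has size at least $c'k^j$ with $c'>0$. By (\ref{bounds}) the region $|\mu|\le k^{7/8}$ contributes $O(k^{n/2+7(j+N)/8})=o(k^j)$, and the region $|\mu|\ge k^3$ contributes $O(k^{-\infty})$. Hence there is $\mu$ with $k^{7/8}\le|\mu|\le k^3$ for which $|Y_\mu(x_k)|$ is bounded below by a fixed power of $1/k$. Let $Z_k$ be the real or the imaginary part of $Y_\mu$, whichever is larger at $x_k$. Then (1) and (3) hold.

\emph{Concentration.} Put $\ell=\mu/|\mu|$ and $\mathcal N_x=\{w;\ X^w(x)=0\}=\ker d\Phi_x(0)$. We show, uniformly in $x\in\Omega_{r'''}$:
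\begin{equation} \label{small}
\text{if $\ell\cdot w\ge k^{-1/4}$ for a unit vector $w\in\mathcal N_x$, then } Y_\mu(x)=O(k^{-\infty}).
\end{equation}
Let $w(t)$ be the orthogonal projection of $w$ to $\ker d\Phi_x(t)$. This vector field in the variable $t$ has uniformly bounded derivatives, and $Y(g_t(x))$ is constant along it. On the support of $f_x$ we have $|w(t)-w|=O(k^{-1/2})$, and so $\mu\cdot w(t)\ge\frac12|\mu|k^{-1/4}$. Integrate by parts repeatedly with the operator $i(\mu\cdot w(t))^{-1}w(t)\cdot\partial_t$, which fixes $e^{-i\mu\cdot t}$. No derivative falls on $Y$, and each derivative falling on another factor costs at most $O(k^{1/2})$. So every step gains a factor $O(|\mu|^{-1}k^{3/4})=O(k^{-1/8})$. This proves (\ref{small}).

By (3) and (\ref{small}), the component of $\ell$ in $\mathcal N_{x_k}$ is shorter than $k^{-1/4}$. Let $\ell_0$ be the orthogonal component, so that $|\ell_0|\ge1/2$. For $x\ne x_k$, Lemma \ref{separate} provides $w\in\mathcal N_x$ with $w-\ell_0\in\mathcal N_{x_k}$ and $|w|\le C/\dist(x,x_k)$. Then $\ell_0\cdot w=|\ell_0|^2\ge1/4$, and therefore
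$$\ell\cdot w/|w|\ge\dist(x,x_k)/(4C)-k^{-1/4}.$$
So (\ref{small}) applies whenever $\dist(x,x_k)\ge\frac12k^{-1/8}$ and $k$ is large. Interpolation between this estimate and the first estimate in (\ref{bounds}) gives (2).
\end{proof}

\noindent
{\bf Proof of Theorem \ref{dense}}
\begin{proof}
Let $a$ be a test form annihilating $\g$. By Lemma \ref{invariance} (ii) we must show that $a$ annihilates all fields in case (W), and all exact fields in the other cases.

\emph{Reduction to local equations.} In the cases (S) and (H) the form $\sigma$ defines a flat connection on the density bundle, and the fields in $\g$ are divergence free for it. We denote all flat connections by $\nabla$. Call a smooth compactly supported $2$-form $\beta$ with values in the density bundle a \emph{relation} if $\int\beta(Y,Z)=0$ for all $Y,Z\in\g$. The relations, like the test forms annihilating $\g$, are preserved by $\LL_X$ for $X\in\g$.

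In case (W) put $D=\{a\ne0\}$.

In case (S) we have $\int a([Y,Z])=-\int da(Y,Z)$, so $da$ is a relation. Put $D=\{da\ne0\}$. If $D$ is empty, then $a$ annihilates the exact fields by Stokes' theorem.

In case (H), integration by parts gives a compactly supported density $b$ with values in $\Lambda^*$ such that $\int a(V_f)=\int bf$ for all sections $f$ of $\Lambda$. As $[Y,Z]=\pm V_{\sigma(Y,Z)}$, the form $b\sigma$ is a relation. Put $D=\{\nabla b\ne0\}$. Suppose that $D$ is empty but $b\ne0$. Then $b$ is a parallel section, so the holonomy $\chi$ of $\Lambda$ satisfies $\chi|\chi|^{n/2}=1$, that is, $\chi=1$. A non-zero parallel section $f$ of $\Lambda$ then has $V_f=0$ and $\int bf\ne0$, which is impossible. So if $D$ is empty, then $b=0$ and $a$ annihilates the exact fields.

It remains to show that $D$ is empty. If not, apply Proposition \ref{packets} with $K_0=\operatorname{supp}a$. By Lemma \ref{invariance} we may replace $a$ by $g_*a$. Thus we may assume $o\in D$ and $\bar D\subset\Omega$.

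\emph{Two fields with a common amplitude.} Take an adapted chart centred at $o$, and let $\varphi=\varphi_k$ be the component of $Z_k$ which is largest at $x_k$. Along a subsequence it is always the same component. We rename the coordinates so that $\varphi=Z_kq$ in case (H), and $\varphi=Z_kz$ in the other cases. Here $z$ is a coordinate different from $q$, and in case (S) also from $p$. By (1)--(3), the norm $\|\varphi\|_{L^2}$ is bounded below by a power of $1/k$, and $\varphi^2/\|\varphi\|^2_{L^2}$ tends to the unit mass at $o$.

If the fields $\eta_1,\eta_2$ satisfy $\eta_1z=\eta_2z=0$, then for every field $Z$ with $Zz=\varphi$ the Leibniz rule gives
\begin{equation} \label{ident}
[z\eta_1,[\eta_2,Z]]-[\eta_1,[z\eta_2,Z]]=(\eta_1\varphi)\eta_2-(\eta_2\varphi)\eta_1+\varphi[\eta_1,\eta_2].
\end{equation}
Let $\eta_1=\partial_q$, and let $h=q$ or $h=q^2/2$. In case (W) take $\eta_2=h\partial_q$; the right hand side becomes $h_q\varphi\,\partial_q$. In case (S) take $\eta_2=V_h$; the right hand side becomes $V_{h_q\varphi}$, and $\eta_i$, $z\eta_i$ are divergence free. In case (H) we have locally $Z_k=V_f$ with $f_p=\varphi$, so that $[\partial_p,Z_k]=V_\varphi$ and $[q\partial_p,Z_k]=V_{q\varphi}$. Thus the two fields
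\begin{equation} \label{models}
\varphi\,\partial_q,\ \ q\varphi\,\partial_q\quad\text{in case (W)},\qquad V_\varphi,\ \ V_{q\varphi}\quad\text{in the cases (S), (H)}
\end{equation}
arise from $Z_k$ by at most two brackets with fixed polynomial fields, all of whose jets are jets of $\g$.

Replace these polynomial fields by elements of $\g$ having the same $m$-jets at $x_k$. Since $x_k\to o$, these elements can be taken from a bounded subset of a fixed finite-dimensional subspace of $\g$. We obtain two fields $Z_k',Z_k''\in\bar\g_\Omega$. On the ball of radius $k^{-1/8}$ about $x_k$ they differ from (\ref{models}) in the $C^1$-norm by $O(k^{-(m-3)/8}\|Z_k\|_{C^3})$. Outside this ball they are $O(k^{-\infty})$ in the $C^1$-norm on $\Omega$, and so are the fields (\ref{models}) in the chart. By (1) we can fix $m$ so large that all errors in the integrals below are $o(\|\varphi\|^2_{L^2})$.

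\emph{Case (W).} Let $a'$ be any test form supported in $\Omega$ which annihilates $\g$. Then $\int a'([Z_k',Z_k''])=0$. As $[\varphi\partial_q,q\varphi\partial_q]=\varphi^2\partial_q$, we obtain in the limit $a'(\partial_q)(o)=0$. So the values at $o$ of all such $a'$ form a proper subspace. It is invariant under the linear isotropy algebra $\mathfrak{gl}_n$, hence zero. Thus $a(o)=0$, contrary to $o\in D$.

\emph{Cases (S) and (H).} Let $\beta$ be a relation supported in $\Omega$; in case (H) assume that it is a multiple of $\sigma$. Then $\int\beta(Z_k',Z_k'')=0$. Write $\beta_{qp}=\beta(\partial_q,\partial_p)$. We have
$$\beta(V_\varphi,V_{q\varphi})=-\beta_{qp}\{\varphi,q\varphi\}=-\tfrac12\beta_{qp}\,\partial_p(\varphi^2).$$
Integrating by parts and passing to the limit we get
\begin{equation} \label{limit}
\partial_p\beta_{qp}(o)=0 .
\end{equation}

In case (S) apply (\ref{limit}) to $\LL_X\beta$, where $X\in\g$ has the $2$-jet $p^2\partial_z$ at $o$. This gives $\beta(\partial_q,\partial_z)(o)=0$. So the values at $o$ of the relations supported in $\Omega$ form a proper subspace of the $2$-forms. It is invariant under $\mathfrak{sl}_n$, hence zero. Thus $da(o)=0$, contrary to $o\in D$.

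In case (H) apply (\ref{limit}) to $\LL_X(b\sigma)=(\nabla_Xb)\sigma$, which is supported in $\bar D\subset\Omega$. Take $X\in\g$ with $X(o)=0$. Then (\ref{limit}) says that $\nabla b(o)$ vanishes on the vector $\partial_pX(o)$. This vector is arbitrary, so $\nabla b(o)=0$, again contrary to $o\in D$.
\end{proof}

We return to loops and to the notation of the Preliminaries.

\begin{Lemma} \label{quotient}
Let $L$ be a connected analytic loop of dimension $n\ge2$ such that $\h$ is irreducible. Then $Z(L)$ is discrete and $L/Z(L)$ is simple.
\end{Lemma}
\begin{proof}
A subspace of $T_eL$ invariant under $Inn(L)$ extends to a $G$-invariant distribution, so it is $\h$-invariant. Hence $Inn(L)$ is irreducible on $T_eL$. If central elements accumulated at $e$, a limit direction would be fixed by $Inn(L)$. So the centre is discrete.

Let $H$ be a normal subloop containing a non-central element. Moving this element by a path in $Inn(L)$ we get a non-constant smooth curve in $H$. After a translation it passes through $e$ with non-zero velocity. Its images under $Inn(L)$ include $n$ curves in $H$ with independent velocities at $e$. Their products fill a neighbourhood of $e$, so $H=L$. Thus every proper normal subloop lies in $Z(L)$.
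\end{proof}

\noindent
{\bf Proof of Theorem \ref{examples}}
\begin{proof}
Let $\sigma$ be the standard volume form or symplectic form on the torus $T^n=\R^n/\mathbb Z^n$. Consider pairs $(\kappa,v)$ consisting of a non-zero integral covector and a non-zero vector with
\begin{equation} \label{shear}
\kappa\wedge i_v\sigma=0 .
\end{equation}
This implies $\kappa(v)=0$. By Fourier expansion, the constant fields and the fields $v\sin2\pi\kappa(x)$, $v\cos2\pi\kappa(x)$ span a dense subspace of the fields preserving $\sigma$. So we can choose finitely many pairs $(\kappa_j,v_j)$ for which these fields span all $2$-jets at $0$ of fields preserving $\sigma$. Choose distinct integers $t_j\ge2$ such that the covectors $\pm(t_j-1)\kappa_j$ are pairwise distinct, and put $s(u)=\sin2\pi u$.

For small $\varepsilon$ the equations
$$u_j=\kappa_j(x+t_jy)+\varepsilon\sum_{i\ne j}\frac{\kappa_j(v_i)\,s(u_i)}{t_j-t_i}$$
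have a unique analytic solution $u_j(x,y)$ on $\R^{2n}$, and the functions $s(u_j)$ are periodic under $\mathbb Z^{2n}$. Put
$$P_t(x,y)=x+ty+\varepsilon\sum_j\frac{s(u_j)}{t-t_j}\,v_j .$$
The form $P_t^*\sigma$ depends rationally on $t$. Near $t_j$ write $P_t=Q_t+\varepsilon s(u_j)v_j/(t-t_j)$. Then $\kappa_j(Q_{t_j})=u_j$ and
$$P_t^*\sigma=Q_t^*\sigma+\frac{\varepsilon s'(u_j)}{t-t_j}\,du_j\wedge Q_t^*(i_{v_j}\sigma).$$
The residue at $t_j$ is a multiple of $Q_{t_j}^*(\kappa_j\wedge i_{v_j}\sigma)=0$. So $P_t^*\sigma$ is a polynomial in $t$ of degree $m=\deg\sigma$, with leading coefficient $y^*\sigma$.

On a submanifold $y=const$ this polynomial is bounded in $t$, so there $P_1^*\sigma=P_0^*\sigma$. On a submanifold $P_0=const$ it is divisible by $t^m$, so there $P_1^*\sigma=y^*\sigma$. For small $\varepsilon$ any two of the maps $P_0,y,P_1:T^{2n}\to T^n$ together form an analytic diffeomorphism. Hence the rule $P_0\circ y=P_1$ defines an analytic quasigroup on $T^n$, all of whose translations preserve $\sigma$. It satisfies
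\begin{equation} \label{expansion}
a\circ b=a+b+\varepsilon\sum_j\frac{s(\kappa_j(a+t_jb))}{t_j(1-t_j)}\,v_j+O(\varepsilon^2).
\end{equation}
For type (c) we drop $\sigma$ and condition (\ref{shear}), choose the pairs so that all $2$-jets of vector fields are spanned, and define $a\circ b$ by (\ref{expansion}) without the error term.

Put $R_b(a)=L_a(b)=a\circ b$. The product $xy=R_0^{-1}(x)\circ L_0^{-1}(y)$ makes $T^n$ an analytic loop $L$ with identity $e=0\circ0$. Its translations are the maps $L_aL_0^{-1}$ and $R_bR_0^{-1}$, and they preserve $\sigma$. Differentiating $R_b$ with respect to $b$ in the direction $w$, we find in $\vv$ the fields
$$x\mapsto w+\varepsilon\sum_j\frac{\kappa_j(w)}{1-t_j}\,s'\bigl(\kappa_j(x+(t_j-1)b)\bigr)\,v_j+O(\varepsilon^2).$$
The functions $1$ and $e^{\pm2\pi i(t_j-1)\kappa_j(b)}$ of $b$ are linearly independent. So suitable finite linear combinations of these fields converge, as $\varepsilon\to0$, to each constant field and to each of the fields $v_j\sin2\pi\kappa_j(x)$, $v_j\cos2\pi\kappa_j(x)$. Consequently, for small $\varepsilon\ne0$, the algebra $\g$ realizes at $e$ all $2$-jets of fields preserving $\sigma$, respectively all $2$-jets of vector fields.

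Thus $\h$ is $\mathfrak{sl}_n$, $\mathfrak{sp}_n$ or $\mathfrak{gl}_n$. Moreover $\dim\g=\infty$, because $\{q^2p,q^a\}=aq^{a+1}$ for all $a$. By Lemma \ref{quotient} the compact analytic loop $L/Z(L)$ is simple. It inherits the algebra $\g$ and, if present, the form $\sigma$. The $2$-jets single out the case of Lemma \ref{cartan} which occurs. By the proof of Theorem \ref{main}, the loop $L/Z(L)$ is of type (d), (e) or (c), respectively.
\end{proof}

\end{document}
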